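\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand\dunderline[1]{\underline{\underline{#1}}}
\newcommand\St{\operatorname{St}}
\newcommand\Hdim{\operatorname{Hdim}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmp}[thm]{\dunderline{Theorem}}
\newtheorem{propp}[thm]{\dunderline{Proposition}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{A growth gap for Mealy machines of positive Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider invertible Mealy machines whose group is level-transitive
  and has positive Hausdorff dimension, and show that their growth
  function eventually exceeds $\exp(n^{1/2-\epsilon})$ for every
  $\epsilon>0$. Up to $\epsilon$, this is the bound predicted by
  Grigorchuk's gap conjecture. The estimate holds uniformly over all
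  finite sets that generate a dense subgroup of the closure. It comes
  from an identity of length $d^{m+o(m)}$ in the automorphism group of
  the $d$-ary tree of depth $m$.
\end{abstract}

\maketitle

\section{Introduction}
The transformations generated by a Mealy machine over an alphabet $X$
can be counted in two ways. One may bound the number of generators in a
product, which gives the \emph{growth function} $\gamma(n)$. One may
also bound the length of the input words, which gives a sequence of
finite quotients, and from it the \emph{Hausdorff dimension}.

Bartholdi and Reznykov~\cite{BR} carried out both counts for a machine
with three states. Its growth is polynomial of irrational degree, its
dimension is $0$, and its semigroup satisfies the identity $g^6=g^4$.
They also mention machines whose growth has type $n^{c\log n}$. These
examples are not invertible, and invertible machines are expected to be
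far more rigid. Grigorchuk's \emph{gap conjecture}~\cite{G14,G26}
predicts that a finitely generated group is either virtually nilpotent
or grows at least like $\exp(\sqrt n)$.

The exponent $1/2$ is known for residually-$p$ groups~\cite{G89}, and
more generally for residually nilpotent groups~\cite{LM}. The proof
goes through a graded Lie algebra. That tool is lost when the finite
quotients involve several primes in alternation, or non-abelian simple
groups; both occur for Mealy machines. Wilson~\cite{W} obtained the
exponent $1/6$ for residually soluble groups. Recently Eberhard, Maini,
Sabatini and Tracey~\cite{EMST} established a gap, with an exponent
smaller than $1/2$, for all groups acting faithfully on a rooted tree
of bounded degree.

This paper reaches every exponent below $1/2$ for level-transitive
self-similar groups of positive dimension, whatever their finite
composition factors; see Theorem~\ref{thm:growth}. The hypothesis
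concerns only the closure of the group. The group itself need not be
contracting or branched, and need not contain any element of small
support. The result falls short of the gap conjecture for Mealy
machines: it does not cover dimension $0$ or intransitive groups, and
it does not reach the exponent $1/2$ itself.

The proof plays an identity against the dimension. The automorphism
group of a finite regular tree satisfies an identity whose length is
barely more than the number of leaves. Positive dimension forces this
identity to fail a bounded number of levels further down. Iterating, we
get a non-trivial element of length $N^{1+\epsilon}$ that fixes a level
with $N$ vertices. From its conjugates we then extract a number of
independent elements proportional to $N$.

Several ingredients have a history. Merging words by balanced
commutators is a standard way of building identities, see~\cite{KT}.
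Descent through level stabilizers by commutators appears
in~\cite{B,EMST}. Lemma~\ref{lem:noidentity} adapts an argument of
Ab\'ert~\cite{A}. The relation between positive dimension and the
absence of identities was studied by Ab\'ert and Vir\'ag~\cite{AV} and
by Fari\~na-Asategui~\cite{F}. The use of chains of subgroups generated
by conjugates goes back to Milnor~\cite{M}.

\subsection{Plan}
Section~\ref{sec:main} states the results, and Section~\ref{sec:def}
collects the definitions. Section~\ref{sec:dim} draws three
consequences from positive dimension. The \dunderline{underlined}
statements are proved in Section~\ref{sec:proofs}.

\subsection{Notation}
Groups act on the right. We write $g^h=h^{-1}gh$ and
$[g,h]=g^{-1}h^{-1}gh$. The alphabet $X$ has $d\ge2$ letters. The
automorphism group of the tree $X^*$ is $W$, the pointwise stabilizer
of the level $X^j$ is $\St(j)$, and $H_j$ is the image of a subgroup
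$H\le W$ in $W_j=W/\St(j)$. The length of a word or group element $g$
is $\|g\|$. Logarithms are natural unless a base is shown.

\section{Main results}\label{sec:main}
\subsection{The groups}
Throughout the paper, $\Gamma\le W$ is a \emph{closed, self-similar,
level-transitive group of positive Hausdorff dimension}. We denote by
$S$ a finite subset of $\Gamma$ that generates a dense subgroup $G$.

For example, $\Gamma$ may be the infinitely iterated wreath product of
a transitive group of permutations of $X$. It may also be the closure
of any level-transitive self-similar group with a subgroup $K\ne1$
containing $K^X$, since then $\log|\Gamma_{j+k}|\ge d^j\log2$ for a
fixed $k$. This includes the first Grigorchuk group, so groups of
intermediate growth do occur.

\subsection{Growth}
Let $\gamma_S(n)$ be the number of products of at most $n$ elements of
$S$. No inverses are used, so this is the growth of a monoid. The growth
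of the group $G$ is the case $S=S^{-1}$.

\begin{thmp}\label{thm:growth}
  For every $\epsilon>0$ there is $n_0$, depending only on $\Gamma$ and
  $\epsilon$, such that
  \[\gamma_S(n)\ge\exp(n^{1/2-\epsilon})\qquad\text{for all $n\ge n_0$
      and all $S$.}\]
\end{thmp}

\begin{cor}
  Consider an invertible Mealy machine whose group is level-transitive.
  If its growth function satisfies $\gamma(n)\le\exp(n^\beta)$ for some
  $\beta<1/2$ and infinitely many $n$, then its Hausdorff dimension is
  $0$.
\end{cor}
\begin{proof}
  Otherwise Theorem~\ref{thm:growth} applies, with $S$ the set of states
  and $\Gamma$ the closure of the group that they generate.
\end{proof}

\subsection{Isoperimetry}
We deduce Theorem~\ref{thm:growth} from a stronger statement: the
F\o lner function of $G$ is almost exponential.

\begin{thmp}\label{thm:folner}
  For every $\epsilon>0$ there is $r_0$, depending only on $\Gamma$ and
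  $\epsilon$, with the following property. If $r\ge r_0$, and
  $F\subset G$ is a non-empty finite set with
  $|Fs\setminus F|\le|F|/r$ for all $s\in S$, then
  $|F|\ge\exp(r^{1-\epsilon})$.
\end{thmp}

\subsection{Identities}
The obvious identity of $W_m$ is the power whose exponent is
$\operatorname{lcm}(1,\dots,d)^m$. For $d\ge3$ and large $m$ there are
much shorter ones.

\begin{thmp}\label{thm:identity}
  There is a constant $C=C(d)$ such that, for every $m\ge2$, the group
  $W_m$ satisfies an identity $\Lambda=1$, where $\Lambda$ is a
  non-trivial reduced word of length at most
  $d^m\exp(C\sqrt m\log m)$.
\end{thmp}

\begin{propp}\label{prop:short}
  For every $\eta>0$ there are constants $C$ and $h$, depending only on
  $\Gamma$ and $\eta$, with the following property. There is a sequence
  of levels $0=j_0<j_1<\cdots$, with gaps at most $h$, such that for
  each $j$ in the sequence $G$ contains an element
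  $x\in\St(j)\setminus\St(j+1)$ with $\|x\|\le Cd^{(1+\eta)j}$.
\end{propp}

\section{Definitions}\label{sec:def}
\subsection{Action}
A \emph{Mealy machine} has a finite set of states. In each state it
reads a letter of $X$, writes a letter of $X$, and moves to a new state.
Each state thereby transforms $X^*$. The machine is \emph{invertible} if
all these transformations belong to $W$.

A group $H\le W$ is \emph{level-transitive} if it is transitive on each
$X^j$. Its \emph{closure} consists of those $g\in W$ whose image in
$W_j$ lies in $H_j$ for every $j$. Thus $G_j=\Gamma_j$ for all $j$.

\subsection{Decomposition}
The \emph{section} $g|_v\in W$ of $g\in W$ at $v\in X^*$ is defined by
$(vw)^g=v^g\,w^{g|_v}$. A group is \emph{self-similar} if it contains
all sections of its elements. The group of an invertible machine is
self-similar, and so is its closure. We write
\[\Gamma(v)=\{g|_v:\ g\in\Gamma,\ v^g=v\}\le\Gamma .\]
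Taking sections at level $j$ embeds $\St(j)/\St(j+h)$ in $(W_h)^{X^j}$.

\subsection{Metrics}
For $g\in G$, the length $\|g\|$ is measured with respect to
$S\cup S^{-1}$; likewise in quotients of $G$.

A sequence $g_1,\dots,g_t$ in a group is \emph{independent} if
$g_i\notin\langle g_1,\dots,g_{i-1}\rangle$ for all $i$. Any lift of an
independent sequence from a quotient is independent.

\subsection{Hausdorff dimension}
For $H\le W$ set
\[\Hdim(H)=\liminf_{j\to\infty}\frac{\log|H_j|}{\log|W_j|},
  \qquad\text{where }\log|W_j|=\frac{d^j-1}{d-1}\log d!\,.\]
This differs from the normalization in~\cite{BR} by a constant factor.

\section{Groups of positive dimension}\label{sec:dim}
\subsection{Counting}
Write $c_j=\log|\Gamma_j|$ and $a=c_1/(d-1)$.

\begin{lem}\label{lem:count}
  The limit $\delta=\lim c_j/d^j$ exists and is positive. For all
  $j,h\ge0$ and $v\in X^*$,
  \[c_{j+h}-c_j\ge d^j(\delta d^h-a),\qquad
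    \log|\Gamma(v)_h|\ge\delta d^h-a.\]
\end{lem}
\begin{proof}
  Self-similarity gives $c_{j+1}\le c_1+dc_j$, that is,
  $c_{j+1}+a\le d(c_j+a)$. So $(c_j+a)/d^j$ is non-increasing. It starts
  at $a$, and its limit $\delta$ is positive because $\Hdim(\Gamma)>0$.
  Hence $c_{j+h}+a\ge\delta d^{j+h}$ and $c_j+a\le ad^j$, which gives the
  first inequality.

  The kernel of $\Gamma_{j+h}\to\Gamma_j$ embeds in
  $\prod_{v\in X^j}\Gamma(v)_h$. By transitivity the $d^j$ factors have
  the same order. This gives the second inequality.
\end{proof}

\subsection{Elements of small support}
The next lemma produces elements that have small support on one level.
Nothing is claimed about deeper levels.

\begin{lem}\label{lem:support}
  For every $s\ge1$ there is $s'>s$ such that, for all $v\in X^*$ and
  $q\in X^s$, some element of $\Gamma(v)$ acts non-trivially on $X^{s'}$
  and fixes every vertex of $X^{s'}$ that is not below $q$.
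\end{lem}
\begin{proof}
  The stabilizer of $X^s$ in $\Gamma(v)_{s'}$ has index at most
  $e^{c_s}$. Map it to $(\Gamma_{s'-s})^{d^s-1}$ by taking sections at
  the vertices of $X^s$ other than $q$. By Lemma~\ref{lem:count}, the
  logarithm of the order of the kernel is at least
  \[\delta d^{s'}-a-c_s-(d^s-1)c_{s'-s}=(\delta+o(1))\,d^{s'-s}
    \qquad(s'\to\infty).\]
  This is positive for large $s'$, independently of $v$ and $q$.
\end{proof}

\subsection{Failure of identities}
\begin{lem}\label{lem:noidentity}
  For every non-trivial reduced word $w$ in $t$ variables there is $h$
  with the following property. If $v\in X^*$ and
  $x\in W\setminus\St(1)$, then there are $g_1,\dots,g_t\in\Gamma(v)$
  such that
  \[w([x,g_1],\dots,[x,g_t])\notin\St(h).\]
\end{lem}
\begin{proof}
  Set $s_0=1$, and let $s_i$ be obtained from $s_{i-1}$ by
  Lemma~\ref{lem:support}. Fix a letter $u\in X$ with $u^x\ne u$. Write
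  $y_k=[x,g_k]$, and let $w_i$ be the prefix of $w$ of length $i$,
  evaluated at $y_1,\dots,y_t$. We show by induction on $i\le\|w\|$ that
  there are $g_1,\dots,g_t\in\Gamma(v)\cap\St(1)$, and a vertex
  $p\in X^{s_i}$ beginning with $u$, such that the vertices
  \[p_0=p,\quad p_1=p^{w_1},\quad\dots,\quad p_i=p^{w_i}\]
  are distinct. The lemma follows with $h=s_{\|w\|}$. Note that the
  $y_k$ lie in $\St(1)$, so all these vertices begin with $u$.

  For $i=0$ take $p=u$ and all $g_k=1$. Suppose now that
  $p_0,\dots,p_{i-1}\in X^{s_{i-1}}$ are distinct. If $p_i$ differs from
  all of them, replace $p$ by any descendant in $X^{s_i}$. So assume that
  $p_i=p_l$ with $l<i$.

  Let the $i$th letter of $w$ be $y_k^{\pm1}$. The $i$th step of the path
  $p_0,\dots,p_i$ runs, forwards or backwards, along an edge
  $q'\to q=(q')^{y_k}$ of the graph of $y_k$. No earlier step uses this
  edge. Indeed, an earlier step in the same direction would start at
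  $p_{i-1}$, which is impossible. One in the opposite direction would end
  at $p_{i-1}$, so it would be step $i-1$, and $w$ would not be reduced.

  Choose $z\in\Gamma(v)$ as in Lemma~\ref{lem:support}, acting on
  $X^{s_i}$ non-trivially and only below $q$. We have
  \[[x,g_kz]=(z^{-1})^x\,y_k\,z,\]
  and $(z^{-1})^x$ fixes all vertices of $X^{s_i}$ that begin with $u$.
  On those vertices, therefore, replacing $g_k$ by $g_kz$ replaces $y_k$
  by $y_kz$. This changes $y_k$ along the edge $q'\to q$, and along no
  other edge.

  Consequently, for each descendant $\tilde p\in X^{s_i}$ of $p$, the
  vertices $\tilde p_0,\dots,\tilde p_{i-1}$ are distinct and are the
  same for the two choices $g_k$ and $g_kz$. For a suitable $\tilde p$,
  the two choices give different endpoints $\tilde p_i$. Both endpoints
  lie below $p_l$, so the only earlier vertex that they can equal is
  $\tilde p_l$. One of the two choices avoids it.
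\end{proof}

\subsection{Normal closures}
\begin{lem}\label{lem:closure}
  There is $b\ge1$ such that, for all $j$ and all
  $x\in\Gamma\cap\St(j)\setminus\St(j+1)$, the normal closure of $x$ in
  $\Gamma_{j+b}$ has order at least $\exp(d^j)$.
\end{lem}
\begin{proof}
  Let $N$ be this normal closure. It fixes $X^j$, and by transitivity it
  acts non-trivially on the children of each $v\in X^j$. A uniformly
  random element of $N$ moves a child of $v$ with probability at least
  $1/2$. So some $y\in N$ moves a child of at least half of the vertices
  of $X^j$.

  Let $A$ be the kernel of $\Gamma_{j+b}\to\Gamma_j$, and let $g\in A$
  commute with $y$. Each section $g|_v$, for $v\in X^j$, lies in
  $\Gamma_b$ and commutes with $y|_v$. There are at most
  $\exp(c_1+dc_{b-1})$ possibilities for it.

  If $y|_v$ moves a letter $u$ to $u'\ne u$, there are at most
  $\exp(c_1+(d-1)c_{b-1})$ possibilities. Indeed, for an element that
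  fixes $X$ and commutes with $y|_v$, the section at $u'$ is determined
  by the section at $u$.

  By Lemma~\ref{lem:count}, the $A$-conjugacy class of $y$ therefore
  satisfies
  \begin{align*}
    \log|y^A|&\ge d^j\bigl(\delta d^b-a-c_1-(d-\tfrac12)c_{b-1}\bigr)\\
    &=d^j\bigl(\tfrac12\delta+o(1)\bigr)d^{b-1}\qquad(b\to\infty).
  \end{align*}
  The error term does not depend on $j$, and $y^A\subset N$.
\end{proof}

\section{Proofs}\label{sec:proofs}
We first construct the identity, and use it to find short elements deep
in the tree. We then turn one such element into a long independent
sequence.

Given elements or words $u_1,\dots,u_q$, a \emph{balanced commutator}
of them is obtained by taking commutators along a binary tree of depth
$\lceil\log_2q\rceil$. Its length is at most $4q^2\max\|u_i\|$. If the
$u_i$ lie in a group and one of them lies in a normal subgroup, then so
does the balanced commutator.

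\subsection{The identity}
\begin{proof}[Proof of Theorem~\ref{thm:identity}]
  Set $s=\lceil\sqrt m\rceil$ and $E=(d!)^s$, so that $g^E\in\St(s)$ for
  all $g\in W$. Let $\mathcal C$ be the set of positive integers at most
  $d^m$ that have no prime factor larger than $d$. Its cardinality is
  $q\le(1+m\log_2d)^d$. A cycle length of an element of $W$ on $X^j$ is a
  product of $j$ integers between $1$ and $d$. For $j\le m$ it therefore
  belongs to $\mathcal C$.

  We define words $\Lambda_i$ whose values in $W$ lie in $\St(is)$. Let
  $\Lambda_0$ be a single variable. If $is<m$, take copies
  $\Lambda_{i,c}$ of $\Lambda_i$ in disjoint sets of variables, one for
  each $c\in\mathcal C$, and take one more variable $y$. Let
  $\Lambda_{i+1}$ be a balanced commutator of the $q$ words
  \begin{equation}\label{eq:factors}
    [\Lambda_{i,c},\,y^{cE}],\qquad c\in\mathcal C.
  \end{equation}

  Evaluate the variables in $W$. All the elements~\eqref{eq:factors} lie
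  in $\St(is)$. Fix $v\in X^{is}$, and let $c$ be the length of the cycle
  of $y$ through $v$. Then $y^{cE}$ fixes $v$, and its section at $v$
  lies in $\St(s)$. Since $\Lambda_{i,c}$ also fixes $v$, the commutator
  $[\Lambda_{i,c},y^{cE}]$ belongs to
  \[\{g\in\St(is):\ g|_v\in\St(s)\}.\]
  This subgroup is normal in $\St(is)$, so it contains $\Lambda_{i+1}$.
  As $v$ was arbitrary, $\Lambda_{i+1}\in\St((i+1)s)$.

  The words are non-trivial in the free group. At each node of the
  construction we take the commutator of two non-trivial words $u,u'$.
  The word $u$ becomes trivial when certain variables, absent from $u'$,
  are set to $1$. So $u$ and $u'$ have no common non-trivial power, and
  in a free group they cannot commute.

  Finally, $\|\Lambda_{i+1}\|\le16q^2\max\{\|\Lambda_i\|,Ed^m\}$. After
  $\lceil m/s\rceil\le s$ steps we obtain an identity of $W_m$, of length
  at most $(16q^2)^sEd^m\le d^m\exp(C\sqrt m\log m)$.
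\end{proof}

\subsection{Short elements}
\begin{proof}[Proof of Proposition~\ref{prop:short}]
  By Theorem~\ref{thm:identity}, choose $m$ and an identity $\Lambda$ of
  $W_m$ with $2\|\Lambda\|\le d^{(1+\eta)m}$. Let $h$ be given by
  Lemma~\ref{lem:noidentity} for the word $\Lambda$. For $j_0=0$ take an
  element of $S$ that moves a letter.

  Suppose that $x\in G$ lies in $\St(j)\setminus\St(j+1)$, and choose
  $v\in X^j$ with $x|_v\notin\St(1)$. There are
  $g_1,\dots,g_t\in\Gamma(v)$ such that
  \[\Lambda([x|_v,g_1],\dots,[x|_v,g_t])\notin\St(h).\]

  By Schreier's lemma, the stabilizer of $v$ in $G$ is generated by
  elements of length less than $2d^j$. Their sections at $v$ generate
  $\Gamma(v)_h$, because $G_{j+h}=\Gamma_{j+h}$. That group has order at
  most $|W_h|$. So there are elements $\tilde g_k\in G$ that fix $v$ and
  satisfy
  \[\tilde g_k|_v\equiv g_k\pmod{\St(h)},\qquad
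    \|\tilde g_k\|\le2d^j|W_h|.\]

  Set $x'=\Lambda([x,\tilde g_1],\dots,[x,\tilde g_t])$. The arguments of
  $\Lambda$ lie in $\St(j)$, and $\Lambda$ is an identity of $W_m$, so
  $x'\in\St(j+m)$. On the other hand $x'|_v\notin\St(h)$. Hence
  $x'\in\St(j')\setminus\St(j'+1)$ for some $j'$ with $j+m\le j'<j+h$.
  Moreover
  \[\|x'\|\le\|\Lambda\|\bigl(2\|x\|+4d^j|W_h|\bigr)
    \le d^{(1+\eta)m}\bigl(\|x\|+2d^j|W_h|\bigr),\]
  and therefore
  \[\frac{\|x'\|}{d^{(1+\eta)j'}}\le\frac{\|x\|}{d^{(1+\eta)j}}
    +2|W_h|\,d^{-\eta j}.\]
  We iterate this construction. The series $\sum_jd^{-\eta j}$
  converges, so the ratio stays bounded.
\end{proof}

\subsection{Independent elements}
A large normal subgroup need not have large rank; a power of a
non-abelian simple group has very few generators. The following lemma
isolates a single factor of such a power.

\begin{lem}\label{lem:factor}
  For every non-abelian finite simple group $\Sigma$ there is a constant
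  $C$ with the following property. If a finite set $Y$ generates
  $\Sigma^I$, with $I$ non-empty, then some word in $Y\cup Y^{-1}$ of
  length at most $C(1+\log|I|)^2$ is non-trivial in exactly one
  coordinate.
\end{lem}
\begin{proof}
  We call a word \emph{bounded} if its length is bounded in terms of
  $\Sigma$ alone. We first show that every $J\subset I$ with $|J|\ge2$
  has a non-empty subset $J'$, with $|J'|\le|J|/2$, such that some
  bounded word is non-trivial in all coordinates of $J'$ and trivial in
  all coordinates of $J\setminus J'$.

  Pick two coordinates of $J$. A subset $Y_0\subset Y$ of size at most
  $2\log_2|\Sigma|$ generates the corresponding $\Sigma\times\Sigma$. Let
  $\Phi$ be the free group on $Y_0$. Partition $J$ according to the
  kernel of the coordinate map $\Phi\to\Sigma$. The two chosen
  coordinates lie in different classes. Let $J'$ be the smaller of these
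  two classes, and $R$ its kernel, so that $\Phi/R\cong\Sigma$.

  Each of the other kernels has index at most $|\Sigma|$ and differs from
  $R$. It is thus not contained in $R$, and maps onto $\Phi/R$. As
  $\Sigma$ is perfect, the iterated commutator of the other kernels also
  maps onto $\Phi/R$. So some element of $\Phi\setminus R$ lies in all of
  them. It can be chosen bounded, since the intersection of all the
  kernels has bounded index.

  Starting from $J=I$, we reach a single coordinate $i$ after
  $q\le\log_2|I|$ steps. (If $|I|=1$ the lemma is clear.) We get bounded
  words $u_1,\dots,u_q$, all non-trivial at $i$, such that every other
  coordinate is trivial in at least one of them. Form a balanced
  commutator of these words. At each node, conjugate one argument by a
  bounded word so that the commutator remains non-trivial at $i$; this is
  possible because $\Sigma$ is simple and non-abelian. The resulting word
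  has length at most $Cq^2$.
\end{proof}

\begin{prop}\label{prop:independent}
  For every $b$ there is $C=C(d,b)$ with the following property. Let
  $j\ge0$ and $n=d^j$. Let $x\in G\cap\St(j)$, and suppose that its
  normal closure in $G_{j+b}$ has order at least $e^n$. Then $G$ contains
  an independent sequence of at least $n/C$ elements, each of length at
  most $C(j+1)^C(\|x\|+n)$.
\end{prop}
\begin{proof}
  We work in $G_{j+b}$. Put $Q=W_b$ and $p=\lceil\log_2|Q|\rceil$, and
  let $N\le Q^{X^j}$ be the normal closure of $x$. For a constant
  $K=K(d,b)$, chosen large enough for the estimates below, set
  \[r_i=\bigl(K(j+1)^2\bigr)^i(\|x\|+n).\]
  Let $t$ be the greatest length of an independent sequence of elements
  of length at most $r_{2p+1}$. We may assume $t<n$, and we show that
  $\log|N|\le Ct$.

  Call $M\le N$ \emph{$i$-short} if it is the normal closure in $G_{j+b}$
  of a set of elements of length at most $r_i$. We write $M|_v\le Q$ for
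  its group of sections at $v\in X^j$. For normal subgroups $L\le M$, the
  index $[M|_v:L|_v]$ does not depend on $v$, by transitivity.

  \smallskip\noindent\emph{Step 1. If $M$ is $i$-short and $i\le2p$, then
  $M$ is generated by at most $t$ elements of length at most $3r_i$.
  Hence $|M/[M,M]|\le|Q|^t$, and $[M,M]$ is $(i+1)$-short.}

  Let $M(k)$ be generated by the conjugates of the given normal
  generators under elements of length at most $k$. If all the inclusions
  $M(0)\le\dots\le M(n)$ were strict, we would get an independent sequence
  of $n>t$ elements of length at most $r_i+2n\le3r_i$. So $M(k)=M(k+1)$
  for some $k<n$. Then $M(k)$ is normal, and equals $M$. Among its
  generators, select an independent sequence that generates it.

  The orders of these generators divide $|Q|$, which bounds
  $|M/[M,M]|$. Their commutators normally generate $[M,M]$.

  \smallskip\noindent\emph{Step 2. Let $L\le M$ be $i$-short, and let
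  $[M|_v:L|_v]$ have at most $q$ prime factors, counted with
  multiplicity. If $i+q\le p$, then}
  \begin{equation}\label{eq:induction}
    \log_2|M/L|\le\bigl(2^q(p^2+p)-p\bigr)\,t.
  \end{equation}
  The case $M=N$, $L=1$, $i=0$, $q=p$ proves the proposition. We use
  induction on $q$ and distinguish three cases.

  \begin{description}
  \item[If $M|_v=L|_v$] let $R_v$ be the kernel of $M\to M|_v$. Then
    $M=R_vL$ for every $v\in X^j$. The iterated commutator of all the
    $R_v$ lies in their intersection, which is trivial. So $M/L$ is
    nilpotent.

    Each Sylow subgroup of $M/L$ is a quotient of a subgroup of a power
    of a Sylow subgroup of $Q$. Therefore $M/L$ has derived length at
    most $p$. Applying Step~1 to the first $p$ terms of the derived
    series of $M$ gives $\log_2|M/L|\le p^2t$. This covers $q=0$.

  \item[If $M|_v/L|_v$ is not perfect] set $M_1=[M,M]L$. By Step~1 it is
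    $(i+1)$-short, and $\log_2|M/M_1|\le pt$. Also $M_1|_v\ne M|_v$, so
    the induction hypothesis applies to $L\le M_1$,
    and~\eqref{eq:induction} follows.

  \item[If $M|_v/L|_v$ is perfect and non-trivial] choose a surjection
    \[\pi\colon M\to M|_v/L|_v\to\Sigma\]
    onto a non-abelian simple group. Let $I$ be the set of conjugates of
    $\ker\pi$ in $G_{j+b}$, and $M_1$ their intersection. Then $L\le M_1$
    and $M/M_1\cong\Sigma^I$, and $G_{j+b}$ permutes the simple factors
    transitively. The stabilizer of $v$ acts on $M|_v$ through a subgroup
    of $Q$, so $|I|\le n|Q|$.

    By Step~1 and Lemma~\ref{lem:factor}, some element of $M$ of length
    $O((j+1)^2r_i)$ is non-trivial in exactly one factor. Every element
    of that factor is a product of boundedly many of its conjugates under
    bounded words in the generators of $M$. A further conjugation, by an
    element of length less than $|I|$, reaches any other factor. So every
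    element $\sigma$ of every factor has a lift $\hat\sigma\in M$ of
    length at most $r_{i+1}/4$. One non-trivial lift from each factor
    gives an independent sequence, whence $|I|\le t$.

    Let $L_1$ be the normal closure of $L$ and all the $\hat\sigma$. Let
    $M_2$ be the normal closure of $L$ and the following elements of
    $M_1$:
    \begin{align*}
      &\hat\sigma\hat\tau\,\widehat{\sigma\tau}^{\,-1}
      &&\text{for $\sigma,\tau$ in the same factor,}\\
      &[\hat\sigma,\hat\tau]
      &&\text{for $\sigma,\tau$ in different factors,}\\
      &\hat\sigma^s\,\widehat{\sigma^s}^{\,-1}
      &&\text{for }s\in S\cup S^{-1}.
    \end{align*}
    Both $L_1$ and $M_2$ are $(i+1)$-short. Modulo $M_2$, the
    $\hat\sigma$ generate a normal subgroup that is a quotient of
    $\Sigma^I$. Thus $|L_1M_2/M_2|\le|Q|^t$, and
    \[|M/L|\le|M/L_1|\cdot|Q|^t\cdot|M_2/L|.\]
    Since $\pi(L_1)=\Sigma$, we have $L_1|_v\ne L|_v$. Since
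    $\pi(M_2)=1$, we have $M_2|_v\ne M|_v$. The induction hypothesis
    therefore applies to both $L_1\le M$ and $L\le M_2$, and
    yields~\eqref{eq:induction}.\qedhere
  \end{description}
\end{proof}

\subsection{Growth}
\begin{lem}\label{lem:size}
  Let $g_1,\dots,g_t$ be an independent sequence in a group, and let $F$
  be a non-empty finite subset with $|Fg_i\setminus F|\le|F|/3$ for all
  $i$. Then $\log|F|\ge t/7$.
\end{lem}
\begin{proof}
  Put $H(i)=\langle g_1,\dots,g_i\rangle$ and $n_i(f)=|F\cap fH(i)|$ for
  $f\in F$. Thus $n_0(f)=1$ and $n_{i-1}(f)\le n_i(f)\le|F|$.

  Suppose that $n_i(f)<\frac43n_{i-1}(f)$, and let $A=F\cap fH(i-1)$. The
  set $Ag_i$ lies in $fH(i)\setminus fH(i-1)$, which contains fewer than
  $|A|/3$ elements of $F$. So right multiplication by $g_i$ takes at
  least two thirds of $A$ out of $F$. Summing over such sets $A$, we see
  that the number of these $f$ is at most
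  $\frac32|Fg_i\setminus F|\le|F|/2$.

  The average of $\log(n_i/n_{i-1})$ over $F$ is therefore at least
  $\frac12\log\frac43>\frac17$. It remains to sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folner}]
  Apply Proposition~\ref{prop:short} with $\eta=\epsilon/2$, and let $j$
  be a level in the resulting sequence. By Lemma~\ref{lem:closure} and
  Proposition~\ref{prop:independent}, if $j$ is large then $G$ contains
  an independent sequence of at least $d^j/C$ elements, each of length at
  most $d^{(1+\epsilon)j}$. All constants depend only on $\Gamma$ and
  $\epsilon$.

  Given a large $r$, take the last level $j$ of the sequence with
  $d^{(1+\epsilon)j}\le r/3$. The gaps are bounded, so
  $d^j\ge r^{1/(1+\epsilon)}/C'$ for a constant $C'$.

  Since $|Fs^{-1}\setminus F|=|Fs\setminus F|$, we have
  $|Fg\setminus F|\le\|g\|\,|F|/r$ for all $g\in G$.
  Lemma~\ref{lem:size} now gives
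  \[\log|F|\ge\frac{r^{1/(1+\epsilon)}}{7CC'}\ge r^{1-\epsilon}\]
  for $r$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
  We may assume $\epsilon<1/2$. Suppose that
  $\log\gamma_S(n)<n^{1/2-\epsilon}$ for some large $n$. As
  $\gamma_S(0)=1$, there is $k<n$ with
  \[\frac{\gamma_S(k+1)}{\gamma_S(k)}\le\exp(n^{-1/2-\epsilon})
    \le1+n^{-1/2}.\]
  Let $F$ be the set of products of at most $k$ elements of $S$. Then
  $|Fs\setminus F|\le|F|/\sqrt n$ for all $s\in S$. By
  Theorem~\ref{thm:folner},
  \[\log\gamma_S(n)\ge\log|F|\ge n^{(1-\epsilon)/2}>n^{1/2-\epsilon},\]
  a contradiction.
\end{proof}

\end{document}
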